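# Strong Schur functions without affine insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg, Saliola and Serrano determined the strong Pieri operators on the affine nilCoxeter algebra. They deduced that strong Schur functions are symmetric, lie in $\mathbb Z[h_1,\dots,h_k]$, and include the skew $k$-Schur functions. Their proof rests on the affine insertion bijection. We give a short proof that replaces this bijection by a two-case induction on length. The induction works because we allow the "wall" in the definition of a strong strip to move.

## 1. The theorem

### Definitions

Fix $k\ge1$ and put $n=k+1$. Congruences are modulo $n$, and coefficients are integers.

Let $W$ be the affine symmetric group, realized as permutations of $\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. For $i\not\equiv j$, let $t_{ij}$ be the reflection exchanging $i$ and $j$, and put $s_a=t_{a,a+1}$. Call $a$ a *descent* of $w$ if $w(a)>w(a+1)$, or equivalently if $\ell(ws_a)<\ell(w)$. Let $W_0=\langle s_1,\dots,s_k\rangle$. Let $W^0$ be the set of *Grassmannian* elements, those with no descent $a\not\equiv0$.

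The nilCoxeter algebra $\mathbb A$ has basis $\{A_w\}_{w\in W}$. The product $A_vA_w$ is $A_{vw}$ if the lengths add, and $0$ otherwise. The algebra is presented by the generators $A_a=A_{s_a}$, the relations $A_a^2=0$, and the braid relations of $W$ (there are none if $n=2$). We write $[A_v]\,b$ for the coefficient of $A_v$ in $b$.

**Strong strips.** Let $r\in\mathbb Z$; we call $r$ the *wall*. An *$r$-step* from $w$ to $y$ is a pair $(i,j)$ with
$$i\le r<j,\qquad y=wt_{ij},\qquad \ell(y)=\ell(w)-1.$$
Its *mark* is $w(i)=y(j)$. An *$r$-strip* of size $m$ is a path of $m$ such steps with strictly decreasing marks. Define a linear operator on $\mathbb A$ by $D^r_mA_w=\sum A_y$, with one term for each $r$-strip of size $m$ from $w$ to $y$. The *Pieri operators* of [BSS] are $D_m=D_m^0$.

For a composition $J$, define $D_J$ in the same way, using paths of $0$-steps whose maximal decreasing runs of marks have lengths $J_1,J_2,\dots$. (Consecutive marks are never equal, since a step moves its mark to a position $j>0$.) Write $J\preceq\alpha$ if $\alpha=(\alpha_1,\dots,\alpha_l)$ refines $J$. Then
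$$D_{\alpha_l}\cdots D_{\alpha_1}=\sum_{J\preceq\alpha}D_J. \tag{1}$$
In terms of the fundamental and monomial quasisymmetric functions $F_J$ and $M_\alpha$, the *strong Schur function* of $u,v\in W$ is
$$\operatorname{Strong}_{u/v}=\sum_J\big([A_v]\,D_JA_u\big)F_J=\sum_\alpha\big([A_v]\,D_{\alpha_l}\cdots D_{\alpha_1}A_u\big)M_\alpha. \tag{2}$$

**$k$-Schur functions.** Let $\Lambda$ be the ring of symmetric functions, with the Hall inner product $\langle\,,\rangle$. Let $f^\perp$ be the adjoint of multiplication by $f$. The $m_\lambda$ with $\lambda_1>k$ span an ideal $I_k$. Its orthogonal complement is $\Lambda_{(k)}=\mathbb Z[h_1,\dots,h_k]$, which is therefore stable under every $f^\perp$.

Split a proper subset $S\subset\mathbb Z/n$ into maximal cyclic runs $\{a,a+1,\dots,e\}$. Let $A_S$ be the product of the commuting factors $A_e\cdots A_{a+1}A_a$. Put $\mathbf h_j=\sum_{|S|=j}A_S$ for $0\le j\le k$. The definition of $k$-Schur functions rests on two standard facts [Lam1, LM]. Neither involves the strong order.

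- The $\mathbf h_j$ commute. Thus $h_j\mapsto\mathbf h_j$ defines a ring map $\iota:\Lambda_{(k)}\to\mathbb A$. Its image is denoted $\mathbb B$.
- The functions $\tilde F_w=\sum_{\lambda_1\le k}\big([A_w]\,\iota(h_\lambda)\big)m_\lambda$, for $w\in W^0$, give a basis of $\Lambda/I_k$.

The *$k$-Schur functions* $s_w^{(k)}$, for $w\in W^0$, are the dual basis of $\Lambda_{(k)}$. Let $N=\sum_{a\not\equiv0}\mathbb AA_a$, which is the span of the $A_w$ with $w\notin W^0$. Directly from the definitions, for $w\in W^0$ and $g\in\Lambda_{(k)}$,
$$[A_w]\,\iota(g)=\langle g,\tilde F_w\rangle,\qquad\text{and hence}\qquad A_w-\iota(s^{(k)}_w)\in N. \tag{3}$$

### Statement

**Theorem** (Berg–Saliola–Serrano [BSS]).

**(i)** *Every element of $\mathbb A$ is uniquely of the form $\sum_{v\in W_0}\iota(g_v)A_v$ with $g_v\in\Lambda_{(k)}$. For $f\in\Lambda$, define*
$$T_f\big(\iota(g)A_v\big)=\iota(f^\perp g)A_v\qquad(g\in\Lambda_{(k)},\ v\in W_0).$$
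*Then $D_m=T_{h_m}$ and $D_J=T_{s_J}$, where $s_J$ is the ribbon Schur function. In particular, the $D_J$ commute, preserve $\mathbb B$, and are determined by their restrictions to $\mathbb B$.*

**(ii)** *For all $u,v\in W$, the function $\operatorname{Strong}_{u/v}$ is symmetric, lies in $\Lambda_{(k)}$, and satisfies*
$$\langle\operatorname{Strong}_{u/v},f\rangle=[A_v]\,T_fA_u\qquad(f\in\Lambda).$$
*Taking $f=h_\lambda,\ m_\lambda,\ \tilde F_w$ gives its coefficients in the bases $m_\lambda,\ h_\lambda,\ s^{(k)}_w$, respectively.*

**(iii)** *For $u,v\in W^0$,*
$$\operatorname{Strong}_{u/v}=\tilde F_v^\perp s_u^{(k)}=\sum_{w\in W^0}\langle s_u^{(k)},\tilde F_w\tilde F_v\rangle\,s_w^{(k)}.$$

### Previous proofs, and what is new

The assertions about strong Schur functions were conjectured by Lam, Lapointe, Morse and Shimozono [LLMS, Conjecture 4.18]. The proof in [BSS] starts from a commutation relation between weak and strong strips. That relation is read off from the local rule of affine insertion [LLMS, Proposition 4.1], whose construction and verification occupy three chapters of that memoir. The proof also uses the strong Pieri rule, itself derived from affine insertion, and earlier results on $D_1$.

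Lee [Lee1] identified $D_m$ with a cap product on the affine flag variety, and so extended the cohomological form of (iii) to all $u,v$. His proof uses the commutation relation of [BSS], so it too depends on affine insertion. Blasiak, Morse, Pun and Summers [BMPS] proved a $t$-analogue of the strong Pieri rule using a straightening law for Catalan functions. They treat Grassmannian elements only, and cite [LLMS] for the link with the $k$-Schur functions defined above. I know of no earlier proof of the full theorem that avoids affine insertion.

What is new here is the proof, specifically Lemma 2 and the induction in Proposition 3. Besides the two defining facts above, it uses only textbook properties of reduced words [BB], symmetric functions and ordinary divided differences [Mac]. It assumes no result about strong strips and uses no geometry. The commutation relation and the strong Pieri rule become corollaries. Section 6, which is not needed for the Theorem, recovers Lee's extension as well.

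Several supporting ideas are due to others, although we prove what we use.

- A nil-Hecke approach is suggested in the introduction of [LLMS].
- The ring in Section 2 is that of Lee [Lee2] before passing to a quotient; compare [LLS].
- Lemma 1(a) and the decomposition in (i) appear in [BSS]. Lemma 1(b) is the Chevalley formula of [KK], and Lemma 1(c) is standard.
- The cancellation in Lemma 4 is due to Lam [Lam2].
- Removing descents away from the wall is in the spirit of Knutson's descent-cycling [Kn].
- Deducing symmetry from commuting operators follows [BMSW, BSS].

## 2. Divided differences and wires

Let $R=\Lambda[x_1,\dots,x_n]$, and set $x_{i+n}=x_i$. Let $X_0$ be the alphabet of $\Lambda$, and define alphabets $X_r$, for all $r\in\mathbb Z$, by $X_r=X_{r-1}+x_r$. Concretely, $f\mapsto f[X_r]$ is the ring map $\Lambda\to R$ determined by $h_m[X_0]=h_m$ and
$$h_m[X_r]=h_m[X_{r-1}]+x_r\,h_{m-1}[X_r]\qquad(m\ge1). \tag{4}$$
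Call its image $\Lambda_r$. The map extends to a $\mathbb Z[x_1,\dots,x_n]$-algebra automorphism of $R$. Hence $R$ is a polynomial ring in $x_1,\dots,x_n$ over each $\Lambda_r$.

Given $a$, choose $r\not\equiv a$. Let $s_a$ act on $R$ as the ring automorphism that fixes $\Lambda_r$ and sends $x_i$ to $x_{s_a(i)}$. The choice of $r$ does not matter: if $r<r'$ are both $\not\equiv a$, then $s_a$ permutes $\{r+1,\dots,r'\}$, so it fixes $X_{r'}-X_r$. Put
$$\partial_a=\frac{1-s_a}{x_a-x_{a+1}}.$$

For each $r$, the $\partial_a$ with $a\not\equiv r$ are the ordinary $\Lambda_r$-linear divided differences in $x_{r+1},\dots,x_{r+n}$. Every defining relation of $\mathbb A$ omits some generator $A_r$, so the $\partial_a$ satisfy all of these relations. Thus $\mathbb A$ acts on $R$ by $A_a\cdot P=\partial_aP$. Define a pairing
$$(b,P)=\text{the constant term of }b\cdot P\qquad(b\in\mathbb A,\ P\in R).$$
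It takes values in $\mathbb Z$ and satisfies $(bA_a,P)=(b,\partial_aP)$.

We will show that $D_m$ and $T_{h_m}$ are both adjoint to multiplication by $h_m$, and that this forces them to be equal.

Recall the wiring diagram of a reduced word for $w$. Apply the letters from right to left, and follow each integer $i$ along its *wire* to $w(i)$. The letter $s_a$ crosses the wires currently at $q$ and $q+1$, for every $q\equiv a$. Wires $i<j$ cross exactly once if $w(i)>w(j)$, and never otherwise. The first case holds exactly when $\ell(wt_{ij})<\ell(w)$, and then deleting the letter at the crossing gives a word for $wt_{ij}$.

For $i<j$, put
$$A_w^{ij}=\begin{cases}A_{wt_{ij}}&\text{if }i\not\equiv j\text{ and }\ell(wt_{ij})=\ell(w)-1,\\ 0&\text{otherwise.}\end{cases}$$
If wires $i$ and $j$ cross, then $A_w^{ij}$ is the product in $\mathbb A$ of the word with that letter deleted. If they do not cross, it is $0$.

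**Lemma 1.**

(a) *If $a\not\equiv r$, then $D_m^r(bA_a)=D^r_m(b)A_a$ for all $b\in\mathbb A$.*

(b) *For all $P\in R$,*
$$A_w\cdot(x_rP)=x_{w(r)}(A_w\cdot P)+\sum_{j>r}A_w^{rj}\cdot P-\sum_{i<r}A_w^{ir}\cdot P.$$

(c) *If $y=wt_{ij}$ has length $\ell(w)-1$ and $i<p<j$, then $y(p)<y(i)$ or $y(p)>y(j)$.*

*Proof.* (a) Let $d_cA_w$ be the sum of the $A_w^{ij}$ with $i\le r<j$ and $w(i)=c$. Since $D^r_m=\sum_{c_1>\dots>c_m}d_{c_m}\cdots d_{c_1}$, it suffices to show that $d_c(A_wA_a)=d_c(A_w)A_a$.

Suppose $a$ is not a descent of $w$, and append $s_a$ to a reduced word for $w$. The new letter preserves $\{i:i\le r\}$, so it only crosses wires that start on the same side of the wall. At every old crossing, the two wires keep their endpoints and the sides on which they start. So the same deletions occur on both sides of the identity.

If $a$ is a descent, then $A_w=A_{ws_a}A_a$. Both sides vanish, by the previous case and $A_a^2=0$.

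(b) The Leibniz rule gives $\partial_a(x_qP)=x_{s_a(q)}\partial_aP+\delta P$, where $\delta$ is $1$ if $q\equiv a$, is $-1$ if $q\equiv a+1$, and is $0$ otherwise. Use it to move $x_r$ leftward through a reduced word for $w$. The subscript of $x$ follows wire $r$. Each crossing on this wire contributes the word with that letter deleted. The sign is $+$ if the other wire is some $j>r$, and $-$ if it is some $i<r$.

(c) Deleting the crossing of wires $i$ and $j$ gives a reduced word for $y$. In it, wires $i$ and $j$ are adjacent at the place of the deleted letter. By then wire $p$ has crossed one of them, and it cannot cross back. ∎

## 3. Moving the wall

The key observation is that strong strips obey a counterpart of the recursion (4).

**Lemma 2.** *Suppose $w(i)<w(r)$ for all $i<r$. Then, for $m\ge1$,*
$$D_m^rA_w=D_m^{r-1}A_w+\sum_{j>r}D^r_{m-1}A_w^{rj}.$$

*Proof.* A step $(i,j)$ lowers the values in positions $\equiv i$, raises those in positions $\equiv j$, and fixes the rest. The first mark of an $r$-strip from $w$ is at most $w(r)$. We separate two cases.

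*The first mark equals $w(r)$.* Then the first step goes to some $y=wt_{rj}$. We have $y(p)<w(r)$ for every $p\le r$. Indeed, if $p\equiv j$, then $y(p)<y(j)=w(r)$. Otherwise $y(p)\le w(p)$, with strict inequality for $p=r$. So any $r$-strip from $y$ may follow this first step. These strips therefore contribute the sum over $j$.

*The first mark is less than $w(r)$.* Every $(r-1)$-strip from $w$ also has first mark less than $w(r)$. We show that the two families of strips coincide.

Consider an $r$-step or an $(r-1)$-step from any $z\in W$ to $y=zt_{ij}$, with mark $c<z(r)$. Since $z(j)<z(i)=c<z(r)$, neither $i$ nor $j$ equals $r$. Thus $i<r<j$, and the step is of both kinds. Moreover $y(r)>c$:

- if $r\not\equiv i$, then $y(r)\ge z(r)>c$;
- if $r\equiv i$, then $y(r)>y(i)$, so Lemma 1(c) gives $y(r)>y(j)=c$.

The next mark in the strip is less than $c$, hence less than $y(r)$, so the argument repeats. Starting from $z=w$, every step is of both kinds. These strips therefore contribute $D^{r-1}_mA_w$. ∎

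**Proposition 3.** *For all $w\in W$, $r\in\mathbb Z$, $m\ge0$ and $P\in R$,*
$$(A_w,\ h_m[X_r]\,P)=(D_m^rA_w,\ P).$$

*Proof.* The case $m=0$ is trivial, so let $m\ge1$. We use induction on $\ell(w)$, for all $r,m,P$ at once. If $w$ is the identity, both sides are $0$.

*Case 1: $w$ has a descent $a\not\equiv r$.* Write $A_w=A_yA_a$. By the $\Lambda_r$-linearity of $\partial_a$, the induction hypothesis and Lemma 1(a),
$$(A_w,h_m[X_r]P)=(A_y,h_m[X_r]\,\partial_aP)=(D^r_mA_y,\partial_aP)=(D^r_mA_w,P).$$

*Case 2: the descents of $w$ are exactly the integers $\equiv r$.* Then $w(r-n+1)<\dots<w(r)$. By periodicity, $w(i)<w(r)$ for all $i<r$. So Lemma 2 applies, and the last sum in Lemma 1(b) vanishes. By (4) and Lemma 1(b),
$$(A_w,h_m[X_r]P)=(A_w,h_m[X_{r-1}]P)+\sum_{j>r}(A_w^{rj},h_{m-1}[X_r]P).$$
The descent $r$ is not congruent to $r-1$. Hence Case 1, with wall $r-1$, applies to the first term on the right. The induction hypothesis applies to the other terms. The right side is therefore
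$$\Big(D_m^{r-1}A_w+\sum_{j>r}D^r_{m-1}A_w^{rj},\ P\Big),$$
which equals $(D^r_mA_w,P)$ by Lemma 2. ∎

## 4. The action of $\mathbb B$

Let $\pi:R\to\Lambda$ set every $x_i$ to $0$. Note that $\pi(f[X_r])=f$.

**Lemma 4.** *For $g\in\Lambda_{(k)}$ and $P\in R$, we have $\pi(\iota(g)\cdot P)=g^\perp\pi(P)$.*

*Proof.* It suffices to take $g=h_j$ with $1\le j\le k$. By linearity, we may assume that either $P\in\Lambda$ or $P=x_rQ$.

Let $P=f\in\Lambda$. Then $\partial_af=0$ for $a\not\equiv0$, so $A_S\cdot f=0$ if some run of $S$ starts at $a\not\equiv 0$. Hence $\mathbf h_j\cdot f=\partial_{j-1}\cdots\partial_1\partial_0f$. These operators are $\Lambda_{-1}$-linear, because $j-1\le n-2$. Now use the classical identities
$$f=f[X_{-1}+x_0]=\sum_{m\ge0}(h_m^\perp f)[X_{-1}]\,x_0^m,\qquad \partial_{j-1}\cdots\partial_0\,x_0^m=h_{m-j}(x_0,\dots,x_j).$$
Only the term $m=j$ survives $\pi$, and it gives $h_j^\perp f$.

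Let $P=x_rQ$. We must show that $\pi(\mathbf h_j\cdot P)=0$. Apply Lemma 1(b) to each $A_S$ with $|S|=j$. The first term is killed by $\pi$. The other terms, which act on $Q$, come from the crossings of wire $r$:

- If $r-1\in S$, the wire crosses only at the letter $r-1$, moving down. This gives $-A_{S\setminus\{r-1\}}$.
- If $r-1\notin S$, the wire moves up through the letters $r,r+1,\dots$ for as long as they lie in $S$. This gives $+A_{S\setminus\{a\}}$ for each $a$ with $\{r,r+1,\dots,a\}\subseteq S$.

Fix $E\subset\mathbb Z/n$ with $|E|=j-1$. If $r-1\in E$, then $A_E$ does not occur. Otherwise it occurs exactly twice. It has sign $-$ for $S=E\cup\{r-1\}$. It has sign $+$ for $S=E\cup\{a\}$, where $a$ is the first of $r,r+1,\dots$ outside $E$; here $a\not\equiv r-1$ because $|E|\le n-2$. So all terms cancel. ∎

For $v\in W_0$, the element $A_v$ acts $\Lambda$-linearly. Taking constant terms in Lemma 4 therefore gives
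$$\big(\iota(g)A_v,\ fP\big)=\big\langle g,\ f\,\pi(A_v\cdot P)\big\rangle\qquad(g\in\Lambda_{(k)},\ v\in W_0,\ f\in\Lambda,\ P\in R). \tag{5}$$

**Lemma 5.** *Every $b\in\mathbb A$ is uniquely of the form $\sum_{v\in W_0}\iota(g_v)A_v$. If $(b,P)=0$ for all $P\in R$, then $b=0$.*

*Proof.* By (3), $\mathbb A=\mathbb B+\sum_{a\not\equiv0}\mathbb AA_a$. Induction on degree shows that an expression of the stated form exists.

For both remaining claims, it suffices to find $P$ with $(b,P)\neq0$ whenever some $g_v\neq0$. Choose such a $v$ of minimal length, and choose $f$ with $\langle g_v,f\rangle\ne0$. Let $w_0$ be the longest element of $W_0$, and take the Schubert polynomial
$$\mathfrak S_v=A_{v^{-1}w_0}\cdot x_1^{n-1}x_2^{n-2}\cdots x_{n-1}.$$
Then $A_v\cdot\mathfrak S_v=1$. For every other $v'\in W_0$ with $\ell(v')\ge\ell(v)$, we have $A_{v'}A_{v^{-1}w_0}=0$, so $A_{v'}\cdot\mathfrak S_v=0$. By (5), $(b,f\mathfrak S_v)=\langle g_v,f\rangle\neq0$. ∎

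## 5. Proof of the Theorem

**(i)** By Lemma 5, the operators $T_f$ are well defined. By their definition, $f\mapsto T_f$ is a ring homomorphism that vanishes on $I_k$, and $T_f$ commutes with right multiplication by $A_a$ for $a\not\equiv0$. Equation (5) gives $(\iota(g)A_v,fP)=(\iota(f^\perp g)A_v,P)$, that is,
$$(b,fP)=(T_fb,P). \tag{6}$$
Comparing this with Proposition 3 for $r=0$, we get $(D_mb,P)=(T_{h_m}b,P)$ for all $b$ and $P$. Hence $D_m=T_{h_m}$, by Lemma 5.

Ribbon Schur functions satisfy $h_\alpha=\sum_{J\preceq\alpha}s_J$. Comparing with (1) and applying Möbius inversion gives $D_J=T_{s_J}$.

**(ii)** By (2) and (i), the coefficient of $M_\alpha$ in $\operatorname{Strong}_{u/v}$ is $[A_v]\,T_{h_\alpha}A_u$. This does not depend on the order of the parts of $\alpha$, so $\operatorname{Strong}_{u/v}$ is symmetric. The identity $\langle\operatorname{Strong}_{u/v},f\rangle=[A_v]\,T_fA_u$ follows for $f=h_\lambda$, and so for all $f$ by linearity. Its right side vanishes for $f\in I_k$. Hence $\operatorname{Strong}_{u/v}\in\Lambda_{(k)}$.

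**(iii)** The operator $T_f$ preserves $N$. So (3) gives $T_fA_u-\iota(f^\perp s^{(k)}_u)\in N$. Taking the coefficient of $A_v$ and using (3) again,
$$\langle\operatorname{Strong}_{u/v},f\rangle=\langle f^\perp s_u^{(k)},\tilde F_v\rangle=\langle s_u^{(k)},f\tilde F_v\rangle\qquad\text{for all }f\in\Lambda.$$
This is the first equality in (iii). Taking $f=\tilde F_w$ gives the second. ∎

**Remark.** The two consequences of affine insertion used in [BSS] now follow. By (i), the identity $h_m^\perp(h_jg)=\sum_e h_{j-e}\,h_{m-e}^\perp g$ becomes the commutation relation
$$D_m(\mathbf h_jb)=\sum_{e=0}^{\min(j,m)}\mathbf h_{j-e}\,D_{m-e}(b).$$
Pairing (iii) with $h_m$ gives the strong Pieri rule: for $u,v\in W^0$, the coefficient of $s_v^{(k)}$ in $h_m^\perp s_u^{(k)}$ is the number of $0$-strips of size $m$ from $u$ to $v$.

## 6. The cohomological interpretation

Let $c^u_{yv}$ be the Schubert structure constants of the affine flag variety of $SL_n$, so that $\xi^y\xi^v=\sum_uc^u_{yv}\xi^u$. We use the following description of them, due to Kostant and Kumar [KK]; see [Lee1, §§3–4] for this form.

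Let $K$ be the field of rational functions in the roots $\alpha_a=x_a-x_{a+1}$. Embed $\mathbb A$ in the twisted group algebra $K\rtimes W$ by $A_a=\alpha_a^{-1}(1-s_a)$. Let $\Delta$ be the left $K$-linear map with $\Delta(w)=w\otimes w$. Then
$$\Delta(A_u)=\sum_{y,v}p^u_{yv}\,A_y\otimes A_v,$$
where $p^u_{yv}$ is a polynomial with constant term $c^u_{yv}$.

**Corollary** (Lee [Lee1]). *For all $u,v\in W$,*
$$\operatorname{Strong}_{u/v}=\sum_{w\in W^0}c^u_{wv}\,s^{(k)}_w.$$

*Proof.* The automorphisms $s_a$ of $R$ satisfy the Coxeter relations, because each relation omits a generator. So $W$ acts on $R$ by ring automorphisms, and $K\rtimes W$ acts on the fraction field of $R$. Since $w(PQ)=w(P)\,w(Q)$, we obtain
$$A_u\cdot(PQ)=\sum_{y,v}p^u_{yv}\,(A_y\cdot P)(A_v\cdot Q).$$

Take $P=\tilde F_w\in\Lambda$, with $w\in W^0$. Since $N$ annihilates $\Lambda$, equations (3) and (5) give $(A_y,\tilde F_w)=\delta_{yw}$ for all $y\in W$. Taking constant terms above therefore yields
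$$(A_u,\tilde F_wQ)=\sum_vc^u_{wv}\,(A_v,Q).$$
By (6) and Lemma 5, $T_{\tilde F_w}A_u=\sum_vc^u_{wv}A_v$. Now apply part (ii) of the Theorem. ∎

## References

- **[BB]** A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- **[BMPS]** J. Blasiak, J. Morse, A. Pun, D. Summers, Catalan functions and $k$-Schur positivity, *J. Amer. Math. Soc.* 32 (2019). arXiv:1804.03701.
- **[BMSW]** N. Bergeron, S. Mykytiuk, F. Sottile, S. van Willigenburg, Noncommutative Pieri operators on posets, *J. Combin. Theory Ser. A* 91 (2000).
- **[BSS]** C. Berg, F. Saliola, L. Serrano, Pieri operators on the affine nilCoxeter algebra, *Trans. Amer. Math. Soc.* 366 (2014). arXiv:1203.4465.
- **[KK]** B. Kostant, S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac–Moody group $G$, *Adv. Math.* 62 (1986).
- **[Kn]** A. Knutson, Descent-cycling in Schubert calculus, *Experiment. Math.* 10 (2001).
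- **[Lam1]** T. Lam, Affine Stanley symmetric functions, *Amer. J. Math.* 128 (2006).
- **[Lam2]** T. Lam, Schubert polynomials for the affine Grassmannian, *J. Amer. Math. Soc.* 21 (2008).
- **[Lee1]** S. J. Lee, Pieri rule for the affine flag variety, *Adv. Math.* 304 (2017). arXiv:1406.4246.
- **[Lee2]** S. J. Lee, Combinatorial description of the cohomology of the affine flag variety, *Trans. Amer. Math. Soc.* 371 (2019). arXiv:1506.02390.
- **[LLMS]** T. Lam, L. Lapointe, J. Morse, M. Shimozono, Affine insertion and Pieri rules for the affine Grassmannian, *Mem. Amer. Math. Soc.* 208 (2010). arXiv:math/0609110.
- **[LLS]** T. Lam, S. J. Lee, M. Shimozono, Back stable Schubert calculus, *Compos. Math.* 157 (2021). arXiv:1806.11233.
- **[LM]** L. Lapointe, J. Morse, Quantum cohomology and the $k$-Schur basis, *Trans. Amer. Math. Soc.* 360 (2008).
- **[Mac]** I. G. Macdonald, *Notes on Schubert Polynomials*, Publications du LaCIM 6, 1991.
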